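\documentclass[a4paper]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\B{\mathcal{B}}
\def\G{\mathcal{G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Hardy's exponent in Weyl's law for balls]{Cyclotomic lengths, return times,\\ and Hardy's exponent in Weyl's law for balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eswarathasan, Polterovich and Toth showed that the remainder in the two-term Weyl law for the unit ball of $\R^d$ is not $o(\lambda^{d-3/2})$. We show that it is not $O(\lambda^{d-3/2}(\log\lambda)^{\kappa})$ for any $\kappa<1/4$, in every even dimension $d$ outside a set whose reciprocals have a finite sum. The same conclusion holds in at least one of the dimensions $4,6,8,10$. The exponent $1/4$ is the one in Hardy's theorem on the circle problem. Hardy's argument fails for balls because the Maslov phases of the periodic orbits cancel. We overcome this by exploiting linear relations between the lengths of the orbits over cyclotomic fields.
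\end{abstract}

\maketitle

\section{Introduction and main results}

We write $e(x)=e^{2\pi i x}$, and $\|x\|$ for the distance from $x\in\R$ to the nearest integer. The notations $A\ll B$ and $A=O(B)$ have the same meaning.

\subsection{Setup}
Let $N_d(\lambda)$ be the number of eigenvalues, not exceeding $\lambda^2$, of the Dirichlet Laplacian on the unit ball of $\R^d$. The remainder in Weyl's law is
$$R_d(\lambda):=N_d(\lambda)-\frac{\lambda^d}{2^d\,\Gamma(d/2+1)^2}+\frac{\lambda^{d-1}}{2\,(d-1)!}.$$
Upper bounds for $R_d$ have followed those in the Gauss circle problem. The estimate $R_2(\lambda)\ll\lambda^{2/3}$ is due to Kuznetsov and Fedosov \cite{KF} and to Colin de Verdi\`ere \cite{CdV}. Later work gave $R_d(\lambda)\ll\lambda^{d-2+131/208+\varepsilon}$, see \cite{GMWW,Guo,Hu}, and see \cite{GJWY} for further developments. We are concerned with lower bounds, where the comparison with the circle problem has been less complete.

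\subsection{Lower bounds}
The classical result for the circle, or equivalently for the eigenvalues of a square, is the following \cite{Ha}.

\begin{theorem}[Hardy]\label{Hardy}
The number of points of $\Z^2$ in the disk of radius $\lambda$ about the origin is not $\pi\lambda^2+o(\lambda^{1/2}(\log\lambda)^{1/4})$.
\end{theorem}

This has since been improved by powers of $\log\log\lambda$ only, and the exponent $1/4$ is conjectured to be optimal \cite{So,La}. For balls, an averaged lower bound in \cite{EPT} gives the corresponding power of $\lambda$, without a logarithm.

\begin{theorem}[Eswarathasan, Polterovich \& Toth]\label{EPT}
For every $d\geq 2$, the remainder $R_d(\lambda)$ is not $o(\lambda^{d-3/2})$.
\end{theorem}

We know of no published improvement of Theorem \ref{EPT}. Let us say that \emph{Hardy's exponent is reached in dimension $d$} if
$$\limsup_{\lambda\to\infty}\frac{|R_d(\lambda)|}{\lambda^{d-3/2}(\log\lambda)^{\kappa}}=\infty\qquad\text{for every }\kappa<\frac14 .$$
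Our main result is that this happens in almost every even dimension.

\begin{theorem}\label{main}
Let $\mathcal D$ be the set of even dimensions in which Hardy's exponent is not reached. Then
$$\sum_{d\in\mathcal D}\frac1d<\infty.$$
In particular, $\mathcal D$ has density zero.
\end{theorem}

\begin{theorem}\label{four}
Hardy's exponent is reached in at least one of the dimensions $4$, $6$, $8$, $10$.
\end{theorem}

We expect that Hardy's exponent is reached in every dimension $d\geq2$, but we do not prove this. The argument does not identify an individual dimension, does not treat odd dimensions, and does not determine the sign of the large values of $R_d$.

We also expect that $1/4$ cannot be increased, for the following heuristic reason. The periodic billiard orbits with at most $Y$ reflections contribute $O(Y^{1/2})$ to $\lambda^{3/2-d}R_d(\lambda)$. The others have variance of order $1/Y$, and if they behave like a Gaussian process they contribute $O((Y^{-1}\log\lambda)^{1/2})$. The two bounds agree when $Y=(\log\lambda)^{1/2}$.

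\subsection{A weighted count for the disk}
Both theorems come from a statement about the disk, whose eigenvalues are the squares of the positive zeros of the Bessel functions $J_\nu$, $\nu\in\Z$. Let $Z_\nu(\lambda)$ be the number of zeros of $J_\nu$ in $(0,\lambda]$, and set
$$h(u):=\frac{\sqrt{1-u^2}-u\arccos u}{\pi}\qquad(-1\le u\le 1).$$
For a real even polynomial $P$ with $P(0)=0$, define
$$R_P(\lambda):=\sum_{\nu\geq1}P\Big(\frac\nu\lambda\Big)Z_\nu(\lambda)-\lambda^2\int_0^1P(u)h(u)\,du+\frac\lambda4\int_0^1P(u)\,du .$$
This is the Weyl remainder of the disk when eigenfunctions are weighted by their angular momentum. The weights that we use are close to
$$P_0(u):=16\,(u^2-5u^4+8u^6-4u^8),\qquad\text{for which}\quad P_0(\cos\theta)=\sin^2(4\theta).$$

\begin{theorem}\label{weighted}
Let $P$ be a real even polynomial such that $P(0)=P(1)=0$ and $|P'-P_0'|\le10^{-4}$ on $[0,1]$. Then
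$$\limsup_{\lambda\to\infty}\frac{|R_P(\lambda)|}{\lambda^{1/2}(\log\lambda)^{\kappa}}=\infty\qquad\text{for every }\kappa<\frac14 .$$
\end{theorem}

The frequencies of $\lambda^{-1/2}R_P(\lambda)$ are the lengths
$$\ell_{p,q}:=2q\sin\frac{\pi p}{q}\qquad(0<p<q)$$
of the periodic orbits of the circular billiard. Here $q$ is the number of reflections, and $p,q$ need not be coprime. Hardy's method is to use Dirichlet's theorem to find a time at which many frequencies have returned close to their initial phase. In the circle problem they then add up. Here the orbit $(p,q)$ carries the Maslov factor $i^q$, and they cancel instead (Lemma \ref{origin}). The alternative, going back to Ingham \cite{In}, Gangadharan \cite{Ga}, and Corr\'adi and K\'atai \cite{CK}, is to prescribe the phases by Kronecker's theorem. Its classical quantitative form gains less than any power of the logarithm.

We keep Hardy's return times, but study the frequencies that \emph{fail} to return. We sort the orbits into blocks, in such a way that the lengths in a block span a space of dimension at most two over a real cyclotomic field. After a suitable averaging, if the orbits in two different directions of a block return, then the whole block returns. We then find a weight for which each block has negative total mass, even if one direction is left out. The frequencies that fail to return therefore cannot cancel each other. Liouville's inequality shows that there are many of them.

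\subsection{Overview}
Standard tools are recalled in \S\ref{sec:tools}. In \S\ref{sec:red} we deduce Theorems \ref{main} and \ref{four} from Theorem \ref{weighted}, and express $R_P$ through periodic orbits. The inequality for blocks is established in \S\ref{sec:blocks}, and the random return time is constructed in \S\ref{sec:return}. These are combined in \S\ref{sec:proof} to prove Theorem \ref{weighted}.

\section{Bessel functions, exponential sums and sines}\label{sec:tools}

\subsection{Bessel functions}
For $|\nu|<\lambda$, put $G_\nu(\lambda):=\lambda h(\nu/\lambda)$. Direct computation gives
\begin{equation}\label{hfacts}
h'(u)=-\frac{\arccos u}{\pi},\quad h''(u)=\frac1{\pi\sqrt{1-u^2}},\quad G_\nu'(\lambda)=\frac{\sqrt{1-\nu^2/\lambda^2}}{\pi},\quad G_{-\nu}=G_\nu+\nu .
\end{equation}
One has $Z_\nu(\lambda)=0$ for $\lambda\le\nu$. For $\lambda>\nu\geq0$, Filonov, Levitin, Polterovich and Sher \cite[Corollary 1.7]{FLPS} proved that
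\begin{equation}\label{enclosure}
\Big\lfloor G_\nu(\lambda)+\frac14-\frac{3\lambda^2+2\nu^2}{24\pi(\lambda^2-\nu^2)^{3/2}}\Big\rfloor\le Z_\nu(\lambda)\le\Big\lfloor G_\nu(\lambda)+\frac14\Big\rfloor .
\end{equation}
Separation of variables in the ball of $\R^d$ attaches the zeros of $J_\nu$ to the spherical harmonics of degree $\nu-d/2+1$, see for instance \cite[\S3]{Guo}. For even $d\geq4$ this gives
\begin{equation}\label{separation}
N_d(\lambda)=\frac{2}{(d-2)!}\sum_{\nu\geq1}Z_\nu(\lambda)\prod_{j=0}^{d/2-2}(\nu^2-j^2).
\end{equation}

\subsection{Riemann sums}
For a function $f$ on $\R/\Z$, let $\overline f$ be its mean, let $\Var f$ be its total variation, and let $\|f\|_*:=\sup|f|+\Var f$. For every integer $k\geq1$,
\begin{equation}\label{Riemann}
\Delta_kf(x):=\sum_{j=0}^{k-1}f\Big(x+\frac jk\Big)-k\overline f\qquad\text{satisfies}\qquad|\Delta_kf(x)|\le\Var f .
\end{equation}

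\subsection{Exponential sums and integrals}
If $f$ is real and $f''\asymp\Lambda$ on an interval $I$, then van der Corput's estimate \cite[Theorem 2.2]{GK} gives
\begin{equation}\label{vdC}
\sum_{\nu\in I\cap\Z}e(f(\nu))\ll|I|\Lambda^{1/2}+\Lambda^{-1/2}+1 .
\end{equation}
We use stationary phase in the following crude form. Let $I\subset[-1,1]$ be an interval, let $f$ be smooth on $I$ with $f''\geq1/\pi$ and $f'(u_0)=0$, and let $A$ be smooth and supported in $I$. If $A$ and the first six derivatives of $A$ and $f$ are bounded by $K\geq1$, then for $\lambda\geq1$
\begin{equation}\label{phase}
\int_IA(u)e(\lambda f(u))\,du=\frac{e^{i\pi/4}A(u_0)e(\lambda f(u_0))}{\sqrt{\lambda f''(u_0)}}+O(K^C\lambda^{-1}),
\end{equation}
with an absolute constant $C$. The substitution $f(u)-f(u_0)=s^2/2$ reduces this to the case of a quadratic phase, see \cite[\S7.7]{Ho}.

Finally, we need the formula behind Marchaud's fractional derivative:
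\begin{equation}\label{Marchaud}
\int_0^\infty\frac{1-e^{\pm i\tau\ell}}{\tau^{1+\alpha}}\,d\tau=\frac{\Gamma(1-\alpha)}{\alpha}\,e^{\mp i\pi\alpha/2}\,\ell^\alpha\qquad(0<\alpha<1,\ \ell>0).
\end{equation}

\subsection{Sines of rational angles}
We will use the identities
\begin{equation}\label{sines}
\sin(\theta_1-\theta_2)\sin\theta=\sin(\theta-\theta_2)\sin\theta_1-\sin(\theta-\theta_1)\sin\theta_2,\qquad\prod_{j=1}^{r-1}2\sin\frac{\pi j}{r}=r,
\end{equation}
and one case of Liouville's inequality.

\begin{lemma}\label{Liouville}
Let $n$ be an odd prime, and let $c_1,\dots,c_{(n-1)/2}\in\{0,\pm1\}$ be not all zero. Then $|\sum_pc_p\,\ell_{p,n}|\geq n^{-n}$.
\end{lemma}

\begin{proof}
Let $\zeta=e(1/n)$. One of $p$ and $n-p$ is even, so the numbers $2i\sin(\pi p/n)$, $1\le p<n/2$, are the numbers $\zeta^k-\zeta^{-k}$, $1\le k<n/2$, in some order. Since $\zeta,\dots,\zeta^{n-1}$ are linearly independent over $\Q$, the number $in^{-1}\sum_pc_p\ell_{p,n}$ is a nonzero element of $\Z[\zeta]$. Its $n-1$ conjugates have modulus at most $n$, and their product is a nonzero integer.
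\end{proof}

\section{Preliminary reductions}\label{sec:red}

\subsection{Reduction to Theorem \ref{weighted}}
Let $d\geq4$ be even. Two integrations by parts give
$$\int_0^1u^{d-2}h(u)\,du=\frac1{d(d-1)}\int_0^1\frac{u^d\,du}{\pi\sqrt{1-u^2}}=\frac{(d-2)!}{2^{d+1}\Gamma(d/2+1)^2}.$$
The product in \eqref{separation} is $\nu^{d-2}+O(\nu^{d-4})$, and $Z_\nu(\lambda)\ll\lambda$. Hence, if $P(u)=\sum c_du^{d-2}$ is a finite sum over even $d\geq4$, then
\begin{equation}\label{combination}
R_P(\lambda)=\sum_dc_d\,\frac{(d-2)!}{2}\,\lambda^{2-d}R_d(\lambda)+O(1).
\end{equation}
If Theorem \ref{weighted} applies to $P$, then Hardy's exponent is reached in one of the dimensions occurring in \eqref{combination}. The choice $P=P_0$ gives Theorem \ref{four}.

To obtain Theorem \ref{main}, suppose that $\sum_{d\in\mathcal D}1/d=\infty$. By M\"untz's theorem \cite[Theorem 15.26]{Ru}, every continuous function on $[0,1]$ that vanishes at $0$ is a uniform limit of linear combinations of the powers $u^{d-3}$, $d\in\mathcal D\setminus\{2\}$. Apply this to $P_0'$ and integrate. We get polynomials $P_k$ in the span of the $u^{d-2}$, $d\in\mathcal D\setminus\{2\}$, such that $P_k'\to P_0'$ uniformly, and hence $P_k(1)\to0$. Fix $d_0\in\mathcal D\setminus\{2\}$. For large $k$, Theorem \ref{weighted} applies to $P_k(u)-P_k(1)u^{d_0-2}$, which contradicts the definition of $\mathcal D$.

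\subsection{Reduction to periodic orbits}
From now on $P$ is a fixed polynomial as in Theorem \ref{weighted}, and implied constants may depend on it. Put
$$g(x):=P(\cos\pi x),\qquad g_0(x):=\sin^2(4\pi x).$$
These functions have period $1$, and the assumptions on $P$ give
\begin{equation}\label{gfacts}
\|g-g_0\|_*\le10^{-3},\qquad g(x)\ll\sin^2\pi x,\qquad g'(x)\ll|\sin\pi x| .
\end{equation}
Define
\begin{equation}\label{Phi}
\Phi(\lambda):=-\frac1{\sqrt{8\pi}}\re\sum_{0<p<q}\frac{e^{i\pi/4}\,i^q\,g(p/q)}{q^2\,\ell_{p,q}^{1/2}}\,e^{i\lambda\ell_{p,q}}\qquad(\lambda\in\R).
\end{equation}The terms with a given $q$ have total modulus $O(q^{-3/2})$, so the series converges absolutely. It is an approximate primitive of the normalized remainder.

\begin{proposition}\label{trace}
There is a constant $c>0$ such that, for $2\le\lambda_1\le\lambda_2\le\lambda_1+1$,
$$\int_{\lambda_1}^{\lambda_2}\lambda^{-1/2}R_P(\lambda)\,d\lambda=\Phi(\lambda_2)-\Phi(\lambda_1)+O(\lambda_1^{-c}).$$
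\end{proposition}

\begin{proof}
We may assume that $\lambda_1$ is large. We first replace $Z_\nu$ by $\lfloor G_\nu+1/4\rfloor$ on $[\lambda_1,\lambda_2]$. The indices $\lambda_1-2<\nu<\lambda$ contribute $O(1)$ to either sum. For $\nu\le\lambda_1-2$, let $s=(1-\nu^2/\lambda_1^2)^{1/2}$. Then $G_\nu'\asymp s$ and $P(\nu/\lambda)\ll s^2$, and the correction term in \eqref{enclosure} is $O(\lambda_1^{-1}s^{-3})$. Taking $G_\nu$ as the variable of integration,
$$\int_{\lambda_1}^{\lambda_2}|P(\nu/\lambda)|\,\big|Z_\nu-\lfloor G_\nu+1/4\rfloor\big|\,d\lambda\ll s^2\cdot\frac1s\cdot\frac1{\lambda_1s^3}\ll\frac1{\lambda_1-\nu}.$$
The sum of these errors is $O(\log\lambda_1)$.

Write $\lfloor G_\nu+1/4\rfloor=G_\nu-1/4-\psi(G_\nu+1/4)$, where $\psi(y)=y-\lfloor y\rfloor-1/2$. By the trapezoidal rule, the part $G_\nu-1/4$ cancels the main terms in the definition of $R_P$ up to $O(1)$. Using the last identity in \eqref{hfacts}, we see that the integral in the statement equals
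$$-\frac12\int_{\lambda_1}^{\lambda_2}\lambda^{-1/2}\sum_{|\nu|<\lambda}P(\nu/\lambda)\,\psi(G_\nu+1/4)\,d\lambda+O(\lambda_1^{-1/2}\log\lambda_1).$$
Let $A(u)=P(u)/\sqrt{1-u^2}$ for $|u|<1$, and $A(u)=0$ otherwise. Since $P(\pm1)=0$, this function is absolutely continuous, and $P(\nu/\lambda)=\pi A(\nu/\lambda)G_\nu'(\lambda)$. We integrate by parts, using the primitive $\sum_{q\geq1}\cos(2\pi qy)/(2\pi^2q^2)$ of $\psi$. The parts of the intervals between $\nu/\lambda_2$ and $\nu/\lambda_1$ that lie in $[-1,1]$ have bounded overlap. So the variations of the functions $\lambda^{-1/2}A(\nu/\lambda)$ on $[\lambda_1,\lambda_2]$ add up to $O(\lambda_1^{-1/2})$. The integral therefore equals $\Phi_1(\lambda_2)-\Phi_1(\lambda_1)+O(\lambda_1^{-1/2}\log\lambda_1)$, where
$$\Phi_1(\lambda):=-\frac{1}{4\pi\sqrt\lambda}\re\sum_{q\geq1}\frac{i^q}{q^2}S_q,\qquad S_q:=\sum_{|\nu|<\lambda}A(\nu/\lambda)\,e(q\lambda h(\nu/\lambda)).$$
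It remains to prove that $\Phi_1(\lambda)=\Phi(\lambda)+O(\lambda^{-c})$.

On a range $\delta/2<1-|\nu|/\lambda\le\delta$, the second derivative in $\nu$ of the phase has order $q\lambda^{-1}\delta^{-1/2}$, while the size and the variation of $A$ are $O(\delta^{1/2})$. By \eqref{vdC} and partial summation, this range contributes $O(\sqrt{\delta q\lambda})$ to $S_q$. Thus $S_q\ll\sqrt{q\lambda}$, and for $Y\geq2$ the terms $q>Y$ contribute $O(Y^{-1/2})$ to both $\Phi_1$ and $\Phi$.

For $q\le Y$, insert a smooth cutoff $\chi(u)$, with $\chi^{(j)}\ll_jY^{2j}$, that vanishes for $1-|u|\le Y^{-2}$ and increases to $1$ for $1-|u|\geq2Y^{-2}$. By the same estimate, this changes $S_q$ by $O(Y^{-1}\sqrt{q\lambda})$. Poisson summation turns the new sum into
$$\lambda\sum_{p\in\Z}\int A(u)\chi(u)\,e\big(\lambda(qh(u)+pu)\big)\,du .$$
For $p\le0$ and for $p\geq q$, we have $|qh'+p|\gg(1+\operatorname{dist}(p,[0,q]))/Y$ on the support of $\chi$. After two integrations by parts, these terms total $O(Y^C)$ for an absolute $C$. For $0<p<q$, the stationary point is $u_0=\cos(\pi p/q)$, and
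$$\chi(u_0)=1,\qquad qh(u_0)+pu_0=\frac{\ell_{p,q}}{2\pi},\qquad\frac{A(u_0)}{\sqrt{qh''(u_0)}}=\frac{\sqrt{2\pi}\,g(p/q)}{\ell_{p,q}^{1/2}}.$$
Now \eqref{phase} gives $\Phi_1(\lambda)-\Phi(\lambda)\ll Y^{-1/2}+Y^{C}\lambda^{-1/2}$, after increasing $C$. Take $Y$ to be a small power of $\lambda$.
\end{proof}

\subsection{Cancellation at the origin}
In the circle problem, the analogue of $\Phi$ has a square root singularity at the origin, and Hardy's large values are its echoes. The factor $i^q$ removes this singularity.

\begin{lemma}\label{origin}
For all $\tau\in\R$, we have $\Phi(\tau)-\Phi(0)\ll|\tau|$.
\end{lemma}

\begin{proof}
The periodic function $x\mapsto g(x)|2\sin\pi x|^{-1/2}(e^{2is|\sin\pi x|}-1)$ has variation $O(|s|)$. Its mean $I(s)$ satisfies $I(0)=0$ and $I'(s)\ll1$. By \eqref{Riemann},
$$|\Phi(\tau)-\Phi(0)|\ll\Big|\sum_{q\geq1}i^qq^{-3/2}I(\tau q)\Big|+\sum_{q\geq1}q^{-5/2}|\tau q| .$$
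The partial sums of $i^q$ are bounded, and the derivative of $y\mapsto y^{-3/2}I(\tau y)$ is $O(|\tau|y^{-3/2})$. Partial summation finishes the proof.
\end{proof}

\section{Blocks of periodic orbits}\label{sec:blocks}

For a small $\gamma>0$, we will give the orbit $(p,q)$ the mass
$$\frac{\cos(\pi q/2)\,g(p/q)}{q^2\,\ell_{p,q}^\gamma}=\frac{\cos(\pi q/2)}{q^{2+\gamma}}\,w(p/q),\qquad\text{where}\quad w(x):=\frac{g(x)}{|2\sin\pi x|^{\gamma}},\quad w(0):=0 .$$
We view the orbit as a pair $(x,q)$, with direction $x=p/q\in\Q/\Z$ and $qx=0$. The pairs with $x=0$ have no mass, and may be included.

Given a positive integer $r$, a \emph{block} is a coset $\B$ of $\frac1r\Z/\Z$ in $\Q/\Z$. Decompose any element of $\B$ into its primary components, and delete those that lie in $\frac1r\Z/\Z$. We call the result $x_0\in\B$ the \emph{base point}, and its order $n=n(\B)$ the \emph{level} of the block. Every prime that divides $n$ does so to a higher power than it divides $r$. It follows that the order of every $x\in\B$ is a multiple of $n$, and that
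\begin{equation}\label{fibre}
\{x\in\B:nmx=0\}=x_0+\frac1{\gcd(nm,r)}\Z/\Z\qquad(m\geq1).
\end{equation}
There are at most $n$ blocks of level $n$. If $n$ is odd, then $\cos(\pi nm/2)=\cos(\pi m/2)$. In that case the orbits with direction $x\in\B$ have total mass $n^{-2-\gamma}a(x)$, where
$$a(x):=w(x)\sum_{m\geq1,\ nmx=0}\frac{\cos(\pi m/2)}{m^{2+\gamma}} .$$

\begin{proposition}\label{block}
For every sufficiently small $\gamma>0$ there is an odd integer $r_0$ with the following property. If $r=2^br_0$ with $b$ sufficiently large, if $\B$ is a block of odd level, and if $x^*\in\B$, then
$$\sum_{x\in\B}a(x)\le-\frac1{100}\qquad\text{and}\qquad\sum_{x\in\B\setminus\{x^*\}}a(x)\le-\frac1{100}.$$
\end{proposition}

\begin{proof}
We begin by choosing the parameters. From \eqref{gfacts} we get $w'\to g'$ uniformly as $\gamma\to0$. So, for small $\gamma$,
\begin{equation}\label{wclose}
\|w-g_0\|_*\le0.002 .
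\end{equation}
The function $g_0(x)=\frac12-\frac12\cos8\pi x$ has mean $1/2$ and variation $8$. Moreover $\Delta_mg_0(x)$ equals $-\frac m2\cos8\pi x$ if $m\mid4$, and vanishes otherwise. Hence
$$U_\gamma(x):=\frac12\sum_{m\geq1}\frac{\cos(\pi m/2)}{m^{1+\gamma}}+\sum_{m\geq1}\frac{\cos(\pi m/2)}{m^{2+\gamma}}\Delta_mg_0(x)$$
converges uniformly, as $\gamma\to0$, to
$$-\frac{\log2}{4}+\frac{\cos8\pi x}{8}=\Big(\frac18-\frac{\log2}4\Big)-\frac{g_0(x)}4=-0.0482\ldots-\frac{g_0(x)}4 .$$
Fix $\gamma$ so small that \eqref{wclose} holds and $U_\gamma\le-0.048-g_0/4$. Choose an integer $M\geq4$ such that $9\sum_{m>M}m^{-1-\gamma}\le0.001$. The number
$$\beta:=2^{-1-\gamma}-\sum_{j\geq2}2^{-j(1+\gamma)}$$
is positive because $\gamma>0$. Let $r_0$ be an odd multiple of the odd part of $M!$, such that each prime power exactly dividing $r_0$ is at least $18/\beta$. Take $b$ so large that $M!\mid r$.

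Let $\B$ have odd level $n$, and write $r=r_1r_2$ with $r_1=\gcd(n,r)$. Then $r_1$ is a product of prime powers exactly dividing $r_0$, and $k_m:=\gcd(nm,r)=r_1\gcd(m,r_2)$. By \eqref{fibre},
\begin{equation}\label{blocksum}
\sum_{x\in\B}a(x)=r_1\overline w\,\sigma+\sum_{m\geq1}\frac{\cos(\pi m/2)}{m^{2+\gamma}}\Delta_{k_m}w(x_0),\qquad\sigma:=\sum_{m\geq1}\frac{\cos(\pi m/2)\gcd(m,r_2)}{m^{2+\gamma}} .
\end{equation}
Consider also a single direction $x^*$, of order $nk$. The sum defining $a(x^*)$ runs over the multiples of $k$. If $4\mid k$, it lies in $[0,1/4]$. Otherwise it is alternating, and lies in $[-\lcm(k,2)^{-2},0]$.

Suppose first that $r_1=1$. Then $k_m=m$ for $m\le M$, and $|\sigma|\le1/2$. By \eqref{Riemann} and \eqref{wclose}, replacing $w$ by $g_0$ changes the right side of \eqref{blocksum} by at most $0.002$. By the choice of $M$, the result is within $0.001$ of $U_\gamma(x_0)$. Thus
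$$\sum_{x\in\B}a(x)\le-0.045-\frac{g_0(x_0)}4 .$$
If $k\le2$, then $x^*\in\{x_0,x_0+1/2\}$, so that $g_0(x^*)=g_0(x_0)$. If $k\geq3$ and $4\nmid k$, then $\lcm(k,2)\geq6$. In all cases
$$-a(x^*)\le\frac{g_0(x_0)}4+\frac1{36}+0.001 .$$
Both assertions follow, since $-0.045+1/36+0.001<-0.01$.

Suppose now that $r_1>1$, so that $r_1\geq18/\beta$. Separating the power of $2$ in $m$, we find
$$\sigma=\Big(-2^{-1-\gamma}+\sum_{j\geq2}\frac{\gcd(2^j,r)}{2^{j(2+\gamma)}}\Big)\sum_{m\text{ odd}}\frac{\gcd(m,r_2)}{m^{2+\gamma}}\le-\beta .$$
As $\overline w\geq1/3$, the first term in \eqref{blocksum} is at most $-6$. The second is at most $\frac{\pi^2}{24}\Var w\le4$, and $|a(x^*)|\le1$. Again both assertions follow.
\end{proof}

\noindent{\it Remark.} The bound \eqref{wclose} requires $P(1)=0$, since otherwise $w$ is unbounded near the glancing direction $x=0$. A single ball corresponds to $P(u)=u^{d-2}$, which does not vanish at $1$. This is why we have to combine several dimensions.

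\section{Return times of the linear flow}\label{sec:return}

Fix $0<\gamma<1/24$ and $r_0$ as in Proposition \ref{block}. Implied constants may now depend on both, but not on $b$, which will tend to infinity. With $r=2^br_0$, set
\begin{equation}\label{parameters}
Q:=r^{1/(3\gamma)},\qquad X:=r^8Q^2=Q^{2+24\gamma},\qquad T:=e^{X\log^2X},\qquad L:=r^3,\qquad\Pi:=(r^2)! .
\end{equation}
Note that $L$ is even and $4^r\le\Pi\le e^{r^3}$. Let
$$\G:=\{1\}\cup\{2\cos(\pi j/r):1\le j<r/2\}\subset(0,2].$$

\subsection{Choosing a return time}
We need a time at which the orbits with $q\le Q$ return, while many orbits with $q$ about $X$ do not.

\begin{lemma}\label{time}
If $b$ is large, there is $t_0\in[\sqrt T,T]$ such that
\begin{itemize}
\item[(a)] $\|t_0\,\omega\,\ell_{p,q}\|\le\Pi^{-3L}$ for all $\omega\in\G$ and $0<p<q\le Q$;
\item[(b)] for each prime $n\in(X,2X]$, at least $(n-1)/20$ values of $p\in(0,n)$ satisfy $\|t_0\Pi^{L/2}\ell_{p,n}\|>1/10$.
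\end{itemize}
\end{lemma}

\begin{proof}
Condition (a) concerns a linear flow on a torus of dimension at most $rQ^2$. Divide the torus into cubes of side $\Pi^{-3L}$. There are at most $\Pi^{3LrQ^2}\le e^{3X/r}$ of them. So the flow lies in one fixed cube for a set of times $E\subset[0,T]$ of measure at least $Te^{-3X/r}$. Pick $s\in E$ with at least half of the measure of $E$ to its right. Every element of $E-s$ satisfies (a). Thus (a) holds on a subset of $[0,T]$ of measure at least $\frac12Te^{-3X/r}$.

For a prime $n\in(X,2X]$, let $n'=(n-1)/2$, and consider the Riesz product
$$F_n(t):=\prod_{p=1}^{n'}\Big(1+\frac12\cos\big(2\pi t\,\Pi^{L/2}\ell_{p,n}\big)\Big).$$
Expanding it and using Lemma \ref{Liouville}, we get $\int_0^TF_n\le T+(3/2)^{n'}n^n\le2T$. If (b) fails at the time $t$ for this $n$, then at least nine tenths of the cosines exceed $0.8$. In that case $F_n(t)\geq(1.4^{0.9}\,0.5^{0.1})^{n'}\geq1.25^{n'}$. Hence (b) fails on a set of measure at most $2XT\cdot1.25^{-(X-1)/2}$. For large $b$, this set and $[0,\sqrt T]$ together have measure less than $\frac12Te^{-3X/r}$.
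\end{proof}

\subsection{Randomizing the return time}
Fix such a $t_0$. Choose $j$ uniformly in $\{1,\dots,L\}$. Then choose integers $k_\omega$, $\omega\in\G$, independently and uniformly in $\{1,\dots,\Pi^{2L-2j}\}$. Define
$$t:=2\pi t_0\,\Pi^j\sum_{\omega\in\G}k_\omega\,\omega,\qquad\phi(\xi):=\E\,e^{it\xi}\quad(\xi\in\R).$$
For large $b$, we always have
\begin{equation}\label{range}
\sqrt T+1\le t\le T^2 .
\end{equation}
The quantity $1-\phi(\xi)$ measures the failure of the frequency $\xi$ to return. The next lemma shows that it behaves like a valuation.

\begin{lemma}\label{valuation}
There is an even function $v:\R\to\{0,1,\dots,L\}$ with the following properties.
\begin{itemize}
\item[(a)] $1-\phi(\xi)=v(\xi)/L+O(r/L)$, uniformly in $\xi$.
\item[(b)] $|v(m\xi)-v(\xi)|\le1$ for all integers $1\le m\le r^2$.
\item[(c)] Let $\B$ be a block of level $n$, and put $\xi_x:=2n|\sin\pi x|$. If $x,x_1,x_2\in\B$ and $x_1\neq x_2$, then
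$$v(\xi_x)\le\max\{v(\xi_{x_1}),v(\xi_{x_2})\}+1 .$$
\item[(d)] If $\|t_0\Pi^{L/2}\xi\|>1/10$, then $v(\xi)\geq L/2$.
\end{itemize}
In addition, $|1-\phi(\ell_{p,q})|\le Q^{-1/2}$ for $0<p<q\le Q$, provided that $b$ is large.
\end{lemma}

\begin{proof}
For $1\le j\le L$, let
$$\rho_j(\xi):=\Pi^{2L-2j}\max_{\omega\in\G}\|t_0\Pi^j\omega\xi\|,\qquad v(\xi):=\#\{1\le j\le L:\rho_j(\xi)>1\}.$$
Each $\rho_j$ is even and subadditive, and $\rho_{j+1}(\xi)=\Pi^{-2}\rho_j(\Pi\xi)$. Every $m\le r^2$ divides $\Pi$, so
\begin{equation}\label{step}
\rho_{j+1}(\xi)\le\Pi^{-1}\rho_j(m\xi)\qquad(1\le m\le r^2).
\end{equation}
In particular, $\rho_j(\xi)$ decreases at least by the factor $\Pi$ at each step, and $\rho_j(\xi)>1$ exactly when $j\le v(\xi)$. This gives (d). It also shows that $v(\xi)\le v(\xi')+1$ whenever $\rho_{j+1}(\xi)\le\rho_j(\xi')$ for all $j<L$. Part (b) now follows from \eqref{step} and from $\rho_{j+1}(m\xi)\le m\rho_{j+1}(\xi)\le\rho_j(\xi)$.

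Let $\phi_j(\xi)$ be the expectation of $e^{it\xi}$ for a given $j$. It is a product of $r/2$ normalized geometric sums, whence
\begin{equation}\label{geometric}
|\phi_j(\xi)|\le\frac1{2\rho_j(\xi)},\qquad|1-\phi_j(\xi)|\le\pi r\rho_j(\xi).
\end{equation}
Use the first bound for $j\le v(\xi)$ and the second for $j>v(\xi)$. Summing two geometric series, we obtain $\sum_j(1-\phi_j(\xi))=v(\xi)+O(r)$, which is (a). For $q\le Q$, Lemma \ref{time}(a) gives $\rho_j(\ell_{p,q})\le\Pi^{-L}$. The final assertion therefore also follows from \eqref{geometric}.

It remains to prove (c). Each number $\eta=2\cos(\pi k/r)$, $k\in\Z$, is equal to $0$, to $\pm2$, or to an element of $\pm\G$. For $\omega\in\G$, the product $\eta\omega$ is a sum of at most two numbers of this form. Hence $\rho_j(\eta\xi)\le4\rho_j(\xi)$. Since $r$ is even, this applies to $\eta=2\sin(\pi k/r)$ as well. Take real representatives of $x,x_1,x_2$, and apply the first identity in \eqref{sines} to $\pi x,\pi x_1,\pi x_2$. Up to sign, $2\sin\pi(x_1-x_2)$ is one of the factors in the second identity. Multiplying by the remaining factors gives
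$$r\xi_x=\eta_1\xi_{x_1}+\eta_2\xi_{x_2},$$
where each $\eta_i$ is, up to sign, a product of $r-1$ numbers of the form $2\sin(\pi k/r)$. By \eqref{step} with $m=r$,
$$\rho_{j+1}(\xi_x)\le\Pi^{-1}4^{r-1}\big(\rho_j(\xi_{x_1})+\rho_j(\xi_{x_2})\big)\le\max\{\rho_j(\xi_{x_1}),\rho_j(\xi_{x_2})\}.$$
This implies (c).
\end{proof}

\section{Proof of Theorem \ref{weighted}}\label{sec:proof}

Assume that, for some $0\le\kappa<1/4$,
\begin{equation}\label{hyp}
R_P(\lambda)\ll\lambda^{1/2}(\log\lambda)^\kappa\qquad(\lambda\geq2).
\end{equation}
Take $\gamma$ as in \S\ref{sec:return}, and so small that
\begin{equation}\label{gamma}
(2+24\gamma)\Big(\frac\kappa2+\gamma\Big)<\frac14 .
\end{equation}
We will obtain two incompatible estimates, as $b\to\infty$, for the absolutely convergent sum
$$S:=\re\sum_{0<p<q}\frac{i^q\,w(p/q)}{q^{2+\gamma}}\,\big(1-\phi(\ell_{p,q})\big).$$

\subsection{An upper bound for $|S|$}
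Let $\Psi(\tau):=\Phi(\tau)-\E\,\Phi(t+\tau)$. This is the series \eqref{Phi} with the additional factors $1-\phi(\ell_{p,q})$. Put $\alpha=1/2-\gamma$. The numbers $e^{\pm i\pi\alpha/2}$ are linearly independent over $\R$. By \eqref{Marchaud}, there are real constants $c_\pm$ such that
$$\sum_\pm c_\pm\int_0^\infty\frac{1-e^{\pm i\tau\ell}}{\tau^{1+\alpha}}\,d\tau=-\sqrt{8\pi}\,e^{-i\pi/4}\ell^\alpha\qquad(\ell>0).$$
The integrals of the absolute values are $O(\ell^\alpha)$, so we may integrate term by term to get
\begin{equation}\label{Sformula}
S=\sum_\pm c_\pm\int_0^\infty\frac{\Psi(0)-\Psi(\pm\tau)}{\tau^{1+\alpha}}\,d\tau .
\end{equation}
Let $B:=(\log T)^\kappa$. We have three bounds for the numerator:
\begin{align}
\Psi(\tau)-\Psi(0)&\ll\sum_{q\geq1}q^{-3/2}\min\{1,q|\tau|\}\ll|\tau|^{1/2},\label{b1}\\
\Psi(\tau)-\Psi(0)&\ll B|\tau|+T^{-c/2}\qquad(|\tau|\le1),\label{b2}\\
\Psi(\tau)-\Psi(0)&\ll Q^{-1/2}.\label{b3}
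\end{align}
The first holds because $\ell_{p,q}\le2q$. The second follows from Lemma \ref{origin} and from Proposition \ref{trace}, together with \eqref{range} and \eqref{hyp}. For the third, use the final assertion of Lemma \ref{valuation} when $q\le Q$, and the bound $|\phi|\le1$ when $q>Q$.

In \eqref{Sformula}, apply \eqref{b1} for $\tau\le T^{-c/2}$, then \eqref{b2} up to $\tau=Q^{-1/2}/B$, and \eqref{b3} beyond that point. The outcome is
\begin{equation}\label{upper}
|S|\ll T^{-c\gamma/2}+B^\alpha Q^{-(1-\alpha)/2}\ll B^{1/2}Q^{-1/4}\ll X^{\kappa/2}Q^{-1/4}\log X .
\end{equation}

\subsection{A lower bound for $|S|$}
This part does not use \eqref{hyp}. Observe that
\begin{equation}\label{mass}
\sum_{0<p<q}q^{-2-\gamma}|w(p/q)|\ll\sum_{q\geq1}q^{-1-\gamma}\ll1 .
\end{equation}
By Lemma \ref{valuation}(a),
$$S=\frac1L\sum_{0<p<q}\frac{\cos(\pi q/2)\,w(p/q)}{q^{2+\gamma}}\,v(\ell_{p,q})+O(1/r).$$
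We group the terms according to the block that contains $p/q$. If its level is even, then $2^{b+1}\mid q$. All such terms together contribute $O(2^{-b})=O(1/r)$.

In a block of odd level $n$, write $x=p/q$ and $q=nm$, so that $\ell_{p,q}=m\xi_x$. We replace $v(m\xi_x)$ by $v(\xi_x)$. For $m\le r^2$, the total error is $O(1/L)$, by Lemma \ref{valuation}(b) and \eqref{mass}. For $m>r^2$ we use only that $0\le v\le L$. There are at most $n$ blocks of level $n$, each with $r$ elements, so the total error is
$$\ll\sum_{n\geq1}n\cdot r\sum_{m>r^2}(nm)^{-2-\gamma}\ll\frac1r .$$
We arrive at
$$S=\frac1L\sum_{n(\B)\text{ odd}}n(\B)^{-2-\gamma}\sum_{x\in\B}a(x)\,v(\xi_x)+O(1/r).$$

Let $V(\B)$ be the maximum of $v(\xi_x)$ over $x\in\B$. Let $v^*$ be the minimum, attained at $x^*$. Lemma \ref{valuation}(c), applied with $x_1=x^*$, shows that $v(\xi_x)\geq V(\B)-1$ for every $x\neq x^*$. By \eqref{mass}, we may replace $v(\xi_x)$ by $V(\B)$ for all such $x$, with a total error $O(1/L)$. The inner sum then becomes
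$$v^*\sum_{x\in\B}a(x)+\big(V(\B)-v^*\big)\sum_{x\in\B\setminus\{x^*\}}a(x),$$
which is at most $-V(\B)/100$ by Proposition \ref{block}. Therefore
\begin{equation}\label{negative}
S\le-\frac1{100L}\sum_{n(\B)\text{ odd}}\frac{V(\B)}{n(\B)^{2+\gamma}}+O(1/r).
\end{equation}

All the terms of this sum are nonnegative, and we keep only those whose level is a prime $n\in(X,2X]$. Since $n>r$, the fractions $p/n$ lie in distinct blocks of level $n$, and $\xi_{p/n}=\ell_{p,n}$. By Lemma \ref{time}(b) and Lemma \ref{valuation}(d), at least $(n-1)/20$ of these blocks have $V(\B)\geq L/2$. Chebyshev's estimate for the number of primes in $(X,2X]$ shows that the first term in \eqref{negative} has absolute value $\gg X^{-\gamma}/\log X$. Now $X^{-\gamma}=Q^{-2\gamma-24\gamma^2}$ and $1/r=Q^{-3\gamma}$. As $\gamma<1/24$, the error term is negligible for large $b$, and so
\begin{equation}\label{lower}
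|S|\gg\frac{X^{-\gamma}}{\log X}.
\end{equation}

\subsection{Conclusion}
Together, \eqref{upper} and \eqref{lower} give $Q^{1/4}\ll X^{\kappa/2+\gamma}\log^2X$. Since $X=Q^{2+24\gamma}$, this contradicts \eqref{gamma} as $b\to\infty$. Hence \eqref{hyp} is false. This proves Theorem \ref{weighted}, and with it Theorems \ref{main} and \ref{four}.\qed

\end{document}
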